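\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\ex}{ex}
\newcommand{\exP}{\ex_{\mathcal P}}
\newcommand{\exC}{\ex_{\mathcal C}}

\title{Cographic Tur\'an Number of the $C_k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{cographic Tur\'an number} $\exC(r,C_k)$ is the largest size of a simple cographic matroid of rank $r$ having no circuit with exactly $k$ elements. It extends the planar Tur\'an number of the $k$-cycle.

Shi, Walsh and Yu asked whether a simple cographic matroid of rank $r$ in which all circuits have fewer than $k$ elements has size at most $3r-3-\Omega(r/k^{\log_2 3})$. We solve their problem and show that excluding the single circuit size $k$ is enough: $\exC(r,C_k)=3r-3-\Theta(r/k^{\log_2 3})$ for all $k\geq4$ and $r\geq k^{\log_2 3}$. The proof extends triangular-blocks and their contributions to graphs that need not be planar. We also show that each individual Theta graph on $k$ vertices has planar Tur\'an number $3n-6-\Theta(n/k^{\log_2 3})$, which settles a second question raised by the same authors.
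\end{abstract}

\section{Introduction}
All graphs here are finite. Loops and parallel edges are allowed, except in graphs called simple and in planar Tur\'an problems. We write $C_k$ for the $k$-cycle, and $\Theta_k$ for the family of Theta graphs consisting of a $k$-cycle and one chord. Throughout,
\[
\lambda=\log_2 3 .
\]

Erd\H{o}s and Gallai~\cite{EG} proved that a simple $n$-vertex graph with no cycle of length at least $k$ has at most $(k-1)(n-1)/2$ edges. Dowden~\cite{Dowden} began the study of such questions for planar graphs. The \emph{planar Tur\'an number} $\exP(n,H)$ is the largest number of edges in a simple planar graph on $n$ vertices with no subgraph isomorphic to $H$. Sharp bounds have been found for $C_4$ and $C_5$~\cite{Dowden}, for $C_6$~\cite{GGMPX}, for $C_7$~\cite{GLZ,SWY7}, and for the families $\Theta_4$, $\Theta_5$~\cite{LSS} and $\Theta_6$~\cite{GGPXZ}. The two members of $\Theta_6$ are treated separately in~\cite{Guan}, and a recent bound for $C_8$ is given in~\cite{BLNZ}.

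For long cycles, the answer is governed by how short the longest cycle of a $3$-connected planar graph can be. Moon and Moser~\cite{MM} gave the construction, and Chen and Yu~\cite{CY} proved the matching bound.

\begin{theorem}[\cite{CY}]\label{t:cy}
Every $3$-connected planar graph on $n$ vertices has a cycle of length $\Omega(n^{1/\lambda})$.
\end{theorem}

Using a version of this theorem, Shi, Walsh and Yu confirmed a conjecture of Cranston, Lidick\'y, Liu and Shantanam~\cite{CLLS}.

\begin{theorem}[\cite{SWY}]\label{t:swy}
Let $k\geq4$ and $n\geq k^\lambda$. If $H$ is $C_k$, or the member of $\Theta_k$ that contains a triangle, then $\exP(n,H)\leq 3n-6-\frac{n}{4k^\lambda}$.
\end{theorem}

See~\cite{Li} for further work in this direction. Two questions were left open in~\cite{SWY}. The first concerns cographic matroids.

A \emph{bond} of a connected graph $G$ is the set of edges between the two parts of a partition of $V(G)$ into two nonempty sets that induce connected subgraphs. The bonds are the circuits of a matroid on $E(G)$, whose rank is the \emph{cycle rank} $c(G)=|E(G)|-|V(G)|+1$. The matroids that arise in this way are the \emph{cographic} matroids. Such a matroid is simple exactly when $G$ is $3$-edge-connected, and it then has at most $3r-3$ elements if its rank is $r\geq2$. By duality, the cycle matroid of a planar graph is cographic. We refer to~\cite{Oxley} for these facts.

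\begin{definition}
The \textbf{cographic Tur\'an number} $\exC(r,C_k)$ is the largest number of elements in a simple cographic matroid of rank $r$ with no circuit of size $k$. Equivalently,
\[
\exC(r,C_k)=\max\{|E(G)|:\ G\text{ is $3$-edge-connected, } c(G)=r,\ G\text{ has no bond of size }k\}.
\]
\end{definition}

In~\cite[Section 4]{SWY} it is asked whether there is a constant $D>0$ such that every simple cographic matroid of rank $r$ with all circuits of size less than $k$ has at most $3r-3-Dr/k^\lambda$ elements. As in Theorem~\ref{t:swy}, the rank has to be large in terms of $k$, since a small planar triangulation has $3r-3$ edges and no long cycle. The second question is whether a bound as in Theorem~\ref{t:swy} holds for the other members of $\Theta_k$. It is pointed out in~\cite{SWY} that the proof there does not apply to them and that the bound might fail.

In this paper we answer both questions. Both answers come from the following theorem.

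\begin{theorem}\label{t:disc}
Let $k\geq4$, and let $G$ be a $3$-edge-connected graph with $c(G)=r\geq k^\lambda$ and
\[
|E(G)|>3r-3-\frac{3(r-1)}{4k^\lambda}.
\]
Then $G$ has a bond of size at least $k$, one side of which consists of vertices of degree $3$.
\end{theorem}

\begin{theorem}\label{t:main}
For all $k\geq4$ and $r\geq k^\lambda$,
\[
3r-3-\frac{35(r-1)}{k^\lambda}\ \leq\ \exC(r,C_k)\ \leq\ 3r-3-\frac{3(r-1)}{4k^\lambda}.
\]
\end{theorem}

\begin{theorem}\label{t:theta}
For all $k\geq4$, all $H\in\Theta_k$ and all $n\geq 13k^\lambda$,
\[
3n-6-\frac{35(n-2)}{k^\lambda}\ \leq\ \exP(n,H)\ \leq\ 3n-6-\frac{n-2}{18k^\lambda}.
\]
\end{theorem}

Since $r\geq4^\lambda=9$, Theorem~\ref{t:main} solves the first problem with $D=2/3$, under a weaker hypothesis than was proposed. Because $\exP(n,C_k)\leq\exC(n-1,C_k)$, it also raises the coefficient $1/4$ for $C_k$ in Theorem~\ref{t:swy} to $3/4$.

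Our method is that of Ghosh, Gy\H{o}ri, Paulos, Xiao and Zamora~\cite{GGPXZ}, which goes back to~\cite{GGMPX}. The edges are partitioned into triangular-blocks, each block receives a share of the terms in Euler's formula, and a linear inequality is checked block by block. In those papers the possible blocks form a short list. Here there is no list and no embedding, so we bound the size of a block in terms of the number of components of its complement. The plan of looking for a large triangulated disc is taken from~\cite{SWY}. Theorem~\ref{t:cy} is not available without planarity, and the bounds on bonds in~\cite{DDW} are at most logarithmic, so we prove the two-terminal estimate that we need (Lemma~\ref{l:net}).

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $d(u)$ for the degree of $u$, a loop counting twice. A vertex of degree $3$ is \emph{cubic}. A set $Z\subseteq V(G)$ is \emph{connected} if $G[Z]$ is connected. We write $N(Z)$ for the set of vertices outside $Z$ with a neighbour in $Z$. The \emph{perimeter} $p(Z)$ is the number of edges with exactly one end in $Z$. Thus $G$ is $3$-edge-connected if $p(Z)\geq3$ whenever $\emptyset\neq Z\neq V(G)$.

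\section{Extremal Construction}
The lower bounds in Theorems~\ref{t:main} and~\ref{t:theta} come from one planar construction, which is essentially that of Gy\H{o}ri, Varga and Zhu~\cite{GVZ}. We include the short verification.

Let $T_0$ be a plane triangle with an edge $xy$. Obtain $T_{j+1}$ from $T_j$ by placing a new vertex in each bounded face and joining it to the three corners. These are the triangulations of Moon and Moser~\cite{MM}, and $v(T_j)=(3^j+5)/2$.

\begin{lemma}\label{l:mm}
For $j\geq1$, every $(x,y)$-path in $T_j$ has length at most $3\cdot2^{j-1}$, and every cycle in $T_j$ has length at most $2^{j+1}$.
\end{lemma}
\begin{proof}
This is clear for $T_1=K_4$. The new vertices of $T_{j+1}$ are independent, and each has pairwise adjacent neighbours. Skipping them turns an $(x,y)$-path of $T_{j+1}$ into an $(x,y)$-path of $T_j$ at least half as long. The same holds for cycles of length at least $5$. The lemma follows by induction.
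\end{proof}

\begin{theorem}\label{t:constr}
For all $k\geq4$ and $n\geq3$, there is a connected simple planar graph on $n$ vertices with no cycle of length at least $k$ and with at least $3n-6-35(n-2)/k^\lambda$ edges.
\end{theorem}
\begin{proof}
If $k\leq6$, then $35/k^\lambda>2$ and a tree will do. Otherwise let $j\geq1$ be the largest integer with $3\cdot2^j<k$. Then $2^j\geq k/6$, so
\[
m:=v(T_j)-2>\tfrac12(k/6)^\lambda>k^\lambda/35 .
\]
Write $n-2=m_1+\dots+m_q$ with $1\leq m_i\leq m$ and $q=\lceil (n-2)/m\rceil$. Inserting the vertices of $T_j$ one at a time gives, for each $i$, a triangulation on $m_i+2$ vertices that contains $xy$ and is a subgraph of $T_j$. Glue these $q$ triangulations along $xy$.

The result is planar and has $n$ vertices. It has $1+\sum_i(3m_i-1)=3n-6-(q-1)$ edges, and $q-1<(n-2)/m$. A cycle either lies in one triangulation or is the union of two $(x,y)$-paths in different triangulations. By Lemma~\ref{l:mm}, its length is at most $3\cdot2^j<k$.
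\end{proof}

\section{Notations and Preliminaries}
In the first two parts of this section, $G$ is a $3$-edge-connected graph with minimum degree at least $3$. The definitions are modelled on the case in which $G$ is the dual of a simple plane graph. In that case cubic vertices correspond to triangular faces, and bonds correspond to cycles.

\subsubsection*{Triangular-blocks and their contributions}
\begin{definition}
A vertex of degree at least $4$ is a \textbf{junction vertex}. Let $R$ be the vertex set of a component of the subgraph induced by the cubic vertices. The edges with at least one end in $R$ form a \textbf{triangular-block} with \textbf{core} $R$. An edge with no cubic end forms a \textbf{trivial triangular-block}, whose core is empty.
\end{definition}

The family $\mathcal B$ of all triangular-blocks partitions $E(G)$. We write $e(B)$ for the number of edges in $B\in\mathcal B$.

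\begin{definition}
Let $B\in\mathcal B$ have core $R$. For a junction vertex $u$, let $d_B(u)$ be the number of ends of edges of $B$ at $u$. The \textbf{contribution of $B$ to the number of vertices} is
\[
\hat v(B)=|R|+\sum_{u\text{ junction}}\frac{d_B(u)}{d(u)}.
\]
\end{definition}

Thus $\sum_{B\in\mathcal B}e(B)=e(G)$ and $\sum_{B\in\mathcal B}\hat v(B)=v(G)$.

\subsubsection*{Regions and discs}
\begin{definition}
A \textbf{region} is a nonempty connected set $R\neq V(G)$ of cubic vertices. Its \textbf{holes} are the components of $G-R$, and their number is $h(R)$. A region with one hole is a \textbf{disc}. We put
\[
\rho(R)=(\text{number of edges with at least one end in }R)-|R|.
\]
\end{definition}

The edges leaving a disc form a bond. So Theorem~\ref{t:disc} asserts that $G$ has a disc of perimeter at least $k$.

\begin{lemma}\label{l:three}
Let $Z\neq\emptyset$. If $Z\cup N(Z)\neq V(G)$ and all vertices of $N(Z)$ are cubic, then $|N(Z)|\geq3$. In particular, no cubic vertex is a cut vertex, so a single cubic vertex is a disc.
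\end{lemma}
\begin{proof}
Suppose that $|N(Z)|\leq2$. Since $p(Z)\geq3$, some $u\in N(Z)$ sends at least two edges to $Z$. Let $j$ be the number of edges from $Z$ to $N(Z)\setminus\{u\}$. Then $3\leq p(Z\cup\{u\})\leq j+1$, so there is a second vertex in $N(Z)$, and it also sends at least two edges to $Z$. Hence $p(Z\cup N(Z))\leq2$, a contradiction.
\end{proof}

The next lemma is a dual form of the argument used in~\cite{SWY} to shorten cycles in near triangulations.

\begin{lemma}\label{l:shrink}
Let $S$ be a disc, let $t\in S$, and let $3\leq j\leq p(S)$. Then there is a disc $S'$ with $t\in S'\subseteq S$ and $p(S')=j$.
\end{lemma}
\begin{proof}
Suppose that $|S|\geq2$. If $G[S]$ has no cut vertex, let $Z=S\setminus\{t\}$. Otherwise, let $Z$ be the set of non-cut vertices of an end-block of $G[S]$ (in the usual sense), chosen so that $t\notin Z$. In both cases $Z$ has only one neighbour in $S\setminus Z$. By Lemma~\ref{l:three}, some $u\in Z$ has a neighbour outside $S$. Then $S\setminus\{u\}$ is a disc containing $t$. As $u$ has one or two edges leaving $S$, the perimeter has changed by exactly $1$. Repeating this step ends at the disc $\{t\}$ of perimeter $3$, so the value $j$ occurs on the way.
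\end{proof}

\subsubsection*{Two-terminal networks}
\begin{definition}
A \textbf{network} is a loopless graph $F$ with two distinct \textbf{terminals} $s$ and $t$, the other vertices being called \textbf{inner}, such that:
\begin{enumerate}
\item[(N1)] every nonempty set $Z$ of inner vertices has $|N(Z)|\geq2$, and if $|N(Z)|=2$ then $N(Z)$ contains a terminal;
\item[(N2)] no two inner vertices are joined by more than one edge.
\end{enumerate}
A \textbf{split} is a partition of $V(F)$ into connected sets $X\ni s$ and $Y\ni t$. Let $b(F)$ be the largest number of edges between the two sides of a split. The \textbf{weight} of $F$ is
\[
w(F)=2c(F)+1=2e(F)-2v(F)+3 .
\]
\end{definition}

By (N1), both $F-s$ and $F-t$ are connected. Hence $F$ is connected unless it consists of two isolated terminals, in which case $w(F)=-1$ and $b(F)=0$. We shall use the fact that a connected subgraph of a connected graph cannot have larger cycle rank.

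For an inner vertex $v$, let $Z_v$ be the union of the components of $F-\{s,v\}$ that do not contain $t$. The \emph{$s$-wing at $v$} is $F_v=F[Z_v\cup\{s,v\}]$, with terminals $s$ and $v$. It is a network. Define $t$-wings symmetrically. Let $\alpha(F)$ be the maximum of $1$ and the weights of the $s$-wings, and let $\beta(F)$ be defined in the same way from the $t$-wings. We have three observations.
\begin{enumerate}
\item[(W1)] If every two-element set $N(Z)$ in (N1) contains $s$, and no inner vertex is joined to $t$ by parallel edges, then $\beta(F)=1$. Indeed, each $t$-wing then has at most one edge.
\item[(W2)] Each $s$-wing $F_v$ satisfies the hypothesis of (W1), with $v$ in the role of $t$. So $\beta(F_v)=1$.
\item[(W3)] We have $b(F)\geq b(F_v)$. Indeed, $V(F)\setminus(Z_v\cup\{s\})$ is connected and contains $v$, so it can be added to the side of $v$ in any split of $F_v$.
\end{enumerate}

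Since $2^\lambda=3$, we also have
\begin{equation}\label{e:three}
(x+y)^\lambda\geq x^\lambda+y^\lambda+\min(x,y)^\lambda\qquad(x,y\geq0).
\end{equation}
To see this, note that equality holds for $x=y$, and that $(x+y)^\lambda-x^\lambda$ is nondecreasing in $x$. An equivalent inequality is used by Chen and Yu~\cite{CY}. The choice of the set $T$ in the next proof follows Tutte's argument for non-separating paths~\cite{Tutte}.

\begin{lemma}\label{l:net}
Every network $F$ with at least one edge satisfies
\[
b(F)^\lambda\geq w(F)+1-\min\{\alpha(F),\beta(F)\}.
\]
\end{lemma}
\begin{proof}
We use induction on $v(F)$. If there are no inner vertices, then $F$ consists of $m\geq1$ parallel edges, and we need $m^\lambda\geq2m-1$. This holds with equality for $m=1,2$, and for larger $m$ by convexity.

Now assume that there is an inner vertex. By symmetry let $\alpha=\alpha(F)\geq\beta=\beta(F)$. By (N1), $s$ has an inner neighbour, so there is an inner vertex $v$ with $w(F_v)=\alpha$. Choose a minimal set $T$ such that $t,v\in T$, $s\notin T$, and both $T$ and $V(F)\setminus T$ are connected. Such a set exists, because $V(F)\setminus\{s\}$ has these properties.

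\medskip\noindent\emph{Step 1: $T\cap Z_v=\emptyset$ and $2c(F[T])\leq\beta-1$.}

Let $u\in T\setminus\{t,v\}$ have a neighbour outside $T$. If $t$ and $v$ lay in one component of $F[T]-u$, that component would contradict the minimality of $T$. So $u$ lies on every $(t,v)$-path in $F[T]$. Fix one such path, and list $t$, $v$ and all these vertices $u$ in their order along it as
\[
t=a_0,\ a_1,\ \dots,\ a_\ell=v .
\]
Let $Z$ be a component of $F[T]-\{a_0,\dots,a_\ell\}$. All of $N(Z)$ lies in $\{a_0,\dots,a_\ell\}$. Neither $Z$ nor an edge can join $a_i$ to $a_j$ with $j\geq i+2$, since $a_{i+1}$ could then be bypassed. Hence (N1) gives $N(Z)=\{t,a_1\}$, so $Z$ lies in the $t$-wing at $a_1$. By (N2), for $i\geq2$ the vertices $a_{i-1}$ and $a_i$ are joined by exactly one edge.

Thus $F[T]$ consists of a connected subgraph of the $t$-wing at $a_1$, with the path $a_1\dots a_\ell$ attached. This gives $2c(F[T])+1\leq\beta$. It also shows that $F[T]-v$ is connected. That graph contains $t$ and avoids $s$ and $v$, so it avoids $Z_v$.

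\medskip\noindent\emph{Step 2: a smaller network.}

Obtain $F'$ from $F$ by deleting $Z_v$ and all edges between $s$ and $v$, contracting $T$ to the terminal $t$, and deleting loops. Let $Z$ be a nonempty set of inner vertices of $F'$. In $F$ it has no neighbour in $Z_v$. If it has no neighbour in $T$, its neighbourhood is the same in $F'$ as in $F$. If it has a neighbour in $T$, then in $F'$ it is adjacent to $t$, and also to another vertex because $F-T$ is connected. So $F'$ is a network.

A component of $F'-\{s,u\}$ not containing $t$ is also a component of $F-\{s,u\}$ not containing $t$. So each $s$-wing of $F'$ is a subgraph of an $s$-wing of $F$, and $\alpha':=\alpha(F')\leq\alpha$.

The edges of $F$ are partitioned among $F_v$, $F[T]$ and $F'$, and
\[
v(F)=v(F')+(v(F_v)-2)+(|T|-1).
\]
Hence $w(F)=w(F')+\alpha+1+2c(F[T])$, and Step 1 gives
\begin{equation}\label{e:weight}
w(F)+1-\beta\leq \alpha+w(F')+1 .
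\end{equation}
A split of $F_v$ and a split of $F'$ combine into a split of $F$, in which $T$ links the side of $v$ to the side of $t$. Therefore $b(F)\geq b(F_v)+b(F')$.

\medskip\noindent\emph{Step 3: the induction.}

By (W2) and induction, $b(F_v)^\lambda\geq\alpha$. If $F'$ has no edges, then $w(F')=-1$ and \eqref{e:weight} finishes the proof. Otherwise induction gives
\[
b(F')^\lambda\geq w(F')+1-\alpha' .
\]
We also have $b(F')^\lambda\geq\alpha'$. This is clear if $\alpha'=1$, and otherwise it follows from (W2), (W3) and induction applied to a heaviest $s$-wing of $F'$. Thus both $b(F_v)^\lambda$ and $b(F')^\lambda$ are at least $\alpha'$. By \eqref{e:three} and \eqref{e:weight},
\[
b(F)^\lambda\geq\alpha+\bigl(w(F')+1-\alpha'\bigr)+\alpha'\geq w(F)+1-\beta .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:disc}}
Let $G$ be $3$-edge-connected with $c(G)=r\geq k^\lambda$. Then every vertex has degree at least $3$. Assume that every disc of $G$ has perimeter less than $k$. Since $r-1=e(G)-v(G)$ and $3r-3-e(G)=2e(G)-3v(G)$, it is enough to prove that
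\begin{equation}\label{e:goal}
\bigl(e(G)-v(G)\bigr)-\tfrac43k^\lambda\bigl(2e(G)-3v(G)\bigr)\leq0 .
\end{equation}
For $B\in\mathcal B$ define
\[
g(B)=\bigl(e(B)-\hat v(B)\bigr)-\tfrac43k^\lambda\bigl(2e(B)-3\hat v(B)\bigr).
\]
The left side of \eqref{e:goal} equals $\sum_{B\in\mathcal B}g(B)$, and we shall show that no term of this sum is positive. We first bound the size of a disc, then the size of an arbitrary region, and then $g(B)$ for the two types of triangular-block. Put $L=k^\lambda/2$.

\begin{claim}\label{c:disc}
Every disc $S$ satisfies $\rho(S)<L$.
\end{claim}
\begin{proof}
Contract the hole of $S$ to a vertex $s$, delete loops, and call the result $F$. Choose any $t\in S$.

Let $\emptyset\neq Z\subseteq S\setminus\{t\}$. If $Z$ is not adjacent to $s$, then $|N(Z)|\geq3$ by Lemma~\ref{l:three}. If $Z$ is adjacent to $s$, then it also has a neighbour in $S$, because $S$ is connected. No two vertices of $S$ are joined by parallel edges, since they would form a set of perimeter at most $2$. So $F$ is a network, and $\beta(F)=1$ by (W1).

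We have $c(F)=\rho(S)$, so Lemma~\ref{l:net} gives $b(F)^\lambda\geq2\rho(S)+1$. The side of $t$ in any split of $F$ is a disc of $G$. Hence $b(F)<k$, and the claim follows.
\end{proof}

\begin{claim}\label{c:region}
Every region $R$ satisfies $\rho(R)\leq(2h(R)-1)L$.
\end{claim}
\begin{proof}
We use induction on $|R|$. Let $S$ be a maximal disc contained in $R$; one exists by Lemma~\ref{l:three}. If $S=R$, apply Claim~\ref{c:disc}. Otherwise put $T=V(G)\setminus S$ and $A=N(S)\cap R$. Then $T$ is connected and $A\neq\emptyset$.

Let $u\in A$. As $S\cup\{u\}$ is not a disc, $G[T]-u$ is disconnected. So $u$ has exactly two edges in $G[T]$, and both are bridges of $G[T]$. It follows that the components of $G[A]$ are paths, and that we get a tree $\mathcal T$ by taking the components of $G[T]-A$ as nodes and these paths as edges. The degree $\deg(U)$ of a node $U$ is the number of edges of $G$ between $U$ and $A$.

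Let $R_1,\dots,R_q$ be the components of $G[R\setminus(S\cup A)]$, where possibly $q=0$. Each is a region with a neighbour in $A$ and no neighbour in $S$. Call a hole of $R$ \emph{private to $R_i$} if all its neighbours lie in $R_i$, and \emph{public} if it is private to no $R_i$. Let $h_0$ be the number of public holes.

The set $S\cup A$ is connected and adjacent to every $R_j$. So deleting $R_i$ and its private holes from $G$ leaves a connected graph. Thus $R_i$ has exactly one hole besides its private ones, and
\begin{equation}\label{e:holes}
\sum_{i=1}^q\bigl(h(R_i)-1\bigr)=h(R)-h_0 .
\end{equation}

Let $x$ be the number of edges between $A$ and the holes of $R$. We show that
\begin{equation}\label{e:pieces}
q+x\leq2h_0-2 .
\end{equation}
Every node $U$ is a union of some of the $R_i$ and some holes of $R$. Let $m(U)$ be the number of $R_i$ in $U$ plus the number of edges from $A$ to holes in $U$. We distinguish two cases.
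\begin{enumerate}
\item \textbf{$U$ contains a public hole.} Each $R_i$ has an edge to $A$, so $m(U)\leq\deg(U)$. There are at most $h_0$ such nodes.
\item \textbf{$U$ contains no public hole.} Then $U$ consists of one $R_i$ and its private holes. All edges leaving $U$ go to $A$, so $\deg(U)=p(U)\geq3$. Hence $m(U)=1\leq\deg(U)-2$.
\end{enumerate}
Since $\mathcal T$ is a tree, $\sum_U(\deg(U)-2)=-2$. Summing the bounds on $m(U)$ gives \eqref{e:pieces}.

An edge with an end in $R$ is of exactly one of the following kinds: it has an end in $S$; it has an end in one of the $R_i$; it lies in $G[A]$; or it joins $A$ to a hole. As $e(G[A])\leq|A|$, we obtain
\[
\rho(R)\leq\rho(S)+\sum_{i=1}^q\rho(R_i)+x .
\]
Now apply Claim~\ref{c:disc} to $S$ and the induction hypothesis to each $R_i$. Using $L\geq1$, \eqref{e:holes} and \eqref{e:pieces}, we get
\[
\rho(R)\leq L\Bigl(1+2\bigl(h(R)-h_0\bigr)+q+x\Bigr)\leq\bigl(2h(R)-1\bigr)L .\qedhere
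\]
\end{proof}

\begin{claim}\label{c:triv}
If $B$ is a trivial triangular-block, then $g(B)\leq0$.
\end{claim}
\begin{proof}
Here $e(B)=1$ and $0<\hat v(B)\leq\frac14+\frac14$. So $g(B)\leq1-\frac23k^\lambda<0$.
\end{proof}

\begin{claim}\label{c:nontriv}
If $B$ is a nontrivial triangular-block, then $g(B)\leq0$.
\end{claim}
\begin{proof}
Let $R$ be the core of $B$. If $R=V(G)$, then $G$ is cubic, and deleting any vertex leaves a disc $S$ with $\rho(S)=r\geq k^\lambda$. This contradicts Claim~\ref{c:disc}. So $R$ is a region. Put $h=h(R)$.

Each hole sends at least three edges to $R$, so $p(R)\geq3h$. Each edge leaving $R$ ends at a junction vertex, so $|R|\leq\hat v(B)\leq|R|+p(R)/4$. Since $2e(B)=3|R|+p(R)$, it follows that
\[
2e(B)-3\hat v(B)\geq\frac{p(R)}4\geq\frac{3h}4 .
\]
On the other hand, Claim~\ref{c:region} gives
\[
e(B)-\hat v(B)\leq\rho(R)\leq(2h-1)L<hk^\lambda .
\]
Therefore $g(B)<hk^\lambda-\frac43k^\lambda\cdot\frac{3h}{4}=0$.
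\end{proof}

Claims~\ref{c:triv} and~\ref{c:nontriv} give \eqref{e:goal}, and Theorem~\ref{t:disc} is proved.

\section{Proofs of Theorems \ref{t:main} and \ref{t:theta}}
\begin{proof}[Proof of Theorem \ref{t:main}]
For the lower bound, take the cycle matroid of the graph in Theorem~\ref{t:constr} with $n=r+1$. For the upper bound, let $G$ be $3$-edge-connected with $c(G)=r$ and with more edges than the stated bound. By Theorem~\ref{t:disc}, it has a disc of perimeter at least $k$. By Lemma~\ref{l:shrink}, it has bonds of all the sizes $3,4,\dots,k$.
\end{proof}

We now turn to planar graphs. The dual $G$ of a connected simple plane graph $P$ is $3$-edge-connected, and $c(G)=v(P)-1$. The bonds of $G$ correspond to the cycles of $P$, and the two sides of a bond are the sets of faces on the two sides of the cycle. Hence a disc of $G$ is the set of faces on one side of a cycle of $P$, where all of these faces are triangles.

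\begin{lemma}\label{l:theta}
Let $k\geq4$, and let $P$ be a connected simple plane graph with a cycle $C$ of length at least $5k$ such that all faces inside $C$ are triangles. Then $P$ contains every member of $\Theta_k$.
\end{lemma}
\begin{proof}
All cycles and paths considered below lie on or inside $C$. Call two cycles a \emph{good pair} if both have length greater than $k$, their intersection is one edge with its ends, and their interiors are disjoint.

It is enough to find a good pair. Indeed, a member of $\Theta_k$ consists of two cycles of some lengths $\ell_1,\ell_2\in\{3,\dots,k-1\}$ that meet in one edge. Let $D_1,D_2$ be a good pair with common edge $f$. Apply Lemma~\ref{l:shrink} in the dual to the set of faces inside $D_i$, taking $t$ to be the face of this set incident with $f$. This gives a cycle of length $\ell_i$ through $f$ that lies on or inside $D_i$. The two cycles so obtained meet only in $f$ and its ends.

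Let $W=x_0x_1\dots x_{3k}$ be a subpath of $C$. Among the cycles containing $W$, choose $C'$ with the fewest faces inside. Write $C'=W\cup Q$, where $Q=y_0y_1\dots y_m$, $y_0=x_0$ and $y_m=x_{3k}$. For $1\leq i\leq m$, let $z_i$ be the third vertex of the face inside $C'$ that is incident with $y_{i-1}y_i$.

If $z_i\notin V(C')$, we can reroute $Q$ through $z_i$. If $z_i\in V(Q)$, then one of the edges $z_iy_{i-1}$, $z_iy_i$ is a shortcut of $Q$ inside $C'$. Either change contradicts the choice of $C'$. So $z_i=x_{j_i}$ for some $j_i$ with $0<j_i<3k$. We distinguish three cases.
\begin{enumerate}
\item \textbf{Some $j_i$ satisfies $k\leq j_i\leq2k$.} The edge $y_{i-1}z_i$ lies inside $C'$ and divides it into two paths of length at least $k$. This gives a good pair.

\item \textbf{$j_1>2k$ or $j_m<k$.} The edge $x_0z_1$, or the edge $x_{3k}z_m$, divides $C$ into two paths of length at least $k$. Again we have a good pair.

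\item \textbf{Neither of the above holds.} Then there is an $i$ with $j_i<k$ and $j_{i+1}>2k$. The vertex $y_i$ is not on $W$, and it is adjacent to $z_i$ and $z_{i+1}$.

Let $O$ be the path of $C$ from $x_{3k}$ to $x_0$ that is complementary to $W$. Its length is at least $2k$. Let $a$ be the last vertex of $y_0\dots y_i$ on $C$, and let $b$ be the first vertex of $y_i\dots y_m$ on $C$. Both lie on $O$. If $a\neq b$, then the subpaths of $Q$ from $x_0$ to $a$ and from $b$ to $x_{3k}$ are disjoint, so by planarity $b$ precedes $a$ on $O$. In either case, the subpaths of $O$ from $b$ to $x_0$ and from $x_{3k}$ to $a$ together cover $O$. One of them has length at least $k$, and by symmetry we may assume that it is the first.

Let $D_1$ consist of the path $z_iy_iz_{i+1}$ and the part of $W$ between $z_i$ and $z_{i+1}$. Let $D_2$ start with the edge $z_iy_i$, follow $Q$ to $b$, follow $O$ to $x_0$, and follow $W$ to $z_i$. These are cycles of length greater than $k$, and they meet exactly in the edge $z_iy_i$ and its ends. Each contains an edge of $C$ that is not on the other, so neither lies inside the other. Hence their interiors are disjoint, and they form a good pair.\qedhere
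\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:theta}]
The lower bound follows from Theorem~\ref{t:constr}, since $H$ contains $C_k$. For the upper bound, let $P$ be a simple plane graph on $n\geq13k^\lambda$ vertices with
\[
e(P)>3n-6-\frac{n-2}{18k^\lambda}.
\]
Joining components by bridges creates no copy of $H$, so we may assume that $P$ is connected. Since $5^\lambda<12.85$ and $k^\lambda\geq9$, we have
\[
n-1\geq(5k)^\lambda\qquad\text{and}\qquad\frac{3}{4(5k)^\lambda}>\frac1{18k^\lambda}.
\]
Apply Theorem~\ref{t:disc} to the dual of $P$, with $5k$ in place of $k$. We get a cycle of $P$ of length at least $5k$ with only triangular faces on one side. Redraw $P$, if necessary, so that this side is the inside. By Lemma~\ref{l:theta}, $P$ contains $H$.
\end{proof}

\section{Concluding Remarks and Conjectures}
Theorems~\ref{t:main} and~\ref{t:theta} determine the order of the deficit from the trivial bounds $3r-3$ and $3n-6$. They do not determine the constants, and we do not expect any of ours to be optimal.

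Planarity is used in Lemma~\ref{l:theta}, and we have not been able to remove it there. Also, the construction in Section~2 is planar, and we do not know whether nonplanar examples do substantially better for long circuits. We close with two conjectures.

\begin{conjecture}\
\begin{enumerate}
\item There are constants $A,D>0$ with the following property. For all $k\geq4$, $H\in\Theta_k$ and $r\geq Ak^\lambda$, every simple cographic matroid of rank $r$ with more than $3r-3-Dr/k^\lambda$ elements has a restriction isomorphic to the cycle matroid of $H$.
\item For every sufficiently large fixed $k$, we have $\exC(r,C_k)=\exP(r+1,C_k)+o(r)$ as $r\to\infty$.
\end{enumerate}
\end{conjecture}

\end{document}
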